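\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\subs}{\subseteq}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[A Removal Lemma for tight cycles]{A Removal Lemma for tight cycles in hypergraphs with few 4-cycles in their links}
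\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq 4k-3$, and let $H$ be a $k$-uniform hypergraph on $n$ vertices whose links contain $o(n^k)$ four-cycles in total. We show that if $H$ has $o(n^{\ell/2})$ tight cycles of length $\ell$, then all homomorphic images of this cycle can be destroyed by deleting $o(n^{k-1/2})$ edges. This extends the 5-cycle removal lemma of Conlon, Fox, Sudakov and Zhao to every uniformity. The length $4k-3$ is optimal for the underlying counting lemma and for the ordered form of the result.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
The triangle removal lemma of Ruzsa and Szemer\'edi \cite{RSz} and its extension to hypergraphs \cite{Go,NRS,RS,T1} are among the main consequences of the regularity method. They allow one to delete $o(n^k)$ edges from a $k$-uniform hypergraph, and so carry no information when the hypergraph is sparse. Most sparse versions, such as that of Conlon, Fox and Zhao \cite{CFZ}, assume that the hypergraph lies inside a random or pseudo-random host; see the survey \cite{Co}.

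Conlon, Fox, Sudakov and Zhao \cite{CFSZ} found a removal lemma which needs no host. They proved that a graph with $o(n^2)$ four-cycles and $o(n^{5/2})$ five-cycles can be made free of triangles and five-cycles by deleting $o(n^{3/2})$ edges. Recently Basu, Reiher, R\"odl and Schacht \cite{BRRS} took up the corresponding problem for 3-uniform hypergraphs whose vertex links have no four-cycles. They obtained a removal lemma for $C_7^-$, the tight cycle on seven vertices with one edge missing.

This leaves the question of whether the theorem of \cite{CFSZ} holds for tight cycles themselves, and in all uniformities. To our knowledge no such result was known for a tight cycle of uniformity $k\geq3$. We prove it for every $k$ and every length $\ell\geq 4k-3$.

There are two obstacles. The transfer operator of a hypergraph, unlike the adjacency operator of a graph with few four-cycles, has an unbounded Schatten norm. Moreover, a hypergraph with $C_4$-free links need not have a bounded dense model in the usual hypergraph cut norm. We show that a product of $k-1$ transfer operators does have a bounded Schatten norm. We then work with dense models of the individual links, and prove a dense removal lemma which is compatible with these weaker models.

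\subsection{Main results.}
We refer to $k$-uniform hypergraphs as $k$-graphs. A \emph{homomorphism} from $F$ to $H$ is a map of vertices taking edges to edges, and a \emph{copy} of $F$ is an injective homomorphism. For $\ell>k$, the \emph{tight cycle} $C_\ell$ has vertex set $\Z_\ell$ and edges
\[e_i=\{i,i+1,\ldots,i+k-1\},\qquad i\in\Z_\ell.\]
Let $Q_k$ be the complete $k$-partite $k$-graph with classes of sizes $1,\ldots,1,2,2$. Thus a copy of $Q_k$ is a four-cycle in the link of a set of $k-2$ vertices. The largest $Q_k$-free $k$-graphs on $n$ vertices have $\Theta(n^{k-1/2})$ edges. At this density, a random $k$-graph has on the order of $n^k$ copies of $Q_k$ and $n^{\ell/2}$ copies of $C_\ell$.

\begin{thm}\label{main}
Let $k\geq2$, $\ell\geq4k-3$ and $\eps>0$. There exist $\de>0$ and $n_0$ such that the following holds. If a $k$-graph $H$ on $n\geq n_0$ vertices has at most $\de n^k$ copies of $Q_k$ and at most $\de n^{\ell/2}$ copies of $C_\ell$, then one can delete at most $\eps n^{k-1/2}$ edges so that $C_\ell$ has no homomorphism to the remaining $k$-graph.
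\end{thm}

For $k=2$ and $\ell=5$ this is the theorem of \cite{CFSZ}. We note two consequences.

If $\ell=ak+b(k+1)$ with integers $a,b\geq0$, then concatenating the words $12\ldots k$ and $12\ldots(k+1)$ gives a homomorphism from $C_\ell$ to the clique on $k+1$ vertices. For example, a 3-graph with no $Q_3$ and no $C_{10}$ can be made free of tetrahedra by deleting $o(n^{5/2})$ edges.

If $k$ divides $\ell$, then a single edge is a homomorphic image of $C_\ell$. Hence, for $\ell\geq 4k-3$, a $k$-graph with no $Q_k$ and no $C_\ell$ has $o(n^{k-1/2})$ edges. Verstra\"ete \cite{Ve} conjectured that excluding $C_\ell$ alone gives the bound $O(n^{k-1+2(k-1)/\ell})$, which is $o(n^{k-1/2})$ for exactly the same lengths.

The proof also applies to cycles with missing edges.

\begin{thm}\label{gaps}
Let $F$ have vertex set $\Z_\ell$ and edges $e_i$, $i\in I$, where $\emptyset\neq I\subs\Z_\ell$. Assume that either
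\begin{enumerate}
\item $\ell\geq4k-3$, or
\item $k=3$, $\ell\geq7$ and $|I|=\ell-1$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds with $F$ in place of $C_\ell$ and $\de n^{\ell-|I|/2}$ in place of $\de n^{\ell/2}$.
\end{thm}

For $\ell=7$ and $Q_3$-free hypergraphs, case (2) is the setting of \cite{BRRS}. Here we allow $o(n^3)$ copies of $Q_3$.

\subsection{A Removal Lemma for ordered systems.}
Let $V$ be a set of size $n$. We write points of $V^k$ as $(x,y,z)$, with $x,z\in V$ and $y\in V^{k-2}$. The \emph{link} of $H\subs V^k$ at $y$ is the bipartite graph $\{(x,z):(x,y,z)\in H\}$. A \emph{rectangle} of $H$ is a tuple $(x,x',y,z,z')$ with $x\neq x'$ and $z\neq z'$ such that $\{x,x'\}\times\{z,z'\}$ lies in the link at $y$.

For $x\in V^{\Z_\ell}$ put $x_{e_i}=(x_i,\ldots,x_{i+k-1})$. We call $x$ a \emph{closed walk} of a system $(H_i)_{i\in I}$ of subsets of $V^k$ if $x_{e_i}\in H_i$ for all $i\in I$.

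\begin{thm}\label{ordered}
Let $k\geq2$, $\ell\geq4k-3$, $\emptyset\neq I\subs\Z_\ell$ and $\eps>0$. There exist $\de>0$ and $n_0$ such that the following holds for $n\geq n_0$. Suppose that each $H_i\subs V^k$, $i\in I$, has at most $\de n^k$ rectangles, and that the system has at most $\de n^{\ell-|I|/2}$ closed walks with distinct entries. Then one can delete at most $\eps n^{k-1/2}$ elements from each $H_i$ so that no closed walk remains.
\end{thm}

\begin{proof}[Proof that Theorem \ref{ordered} implies Theorems \ref{main} and \ref{gaps}(1)]
Let each $H_i$ consist of all orderings of the edges of $H$. Rectangles are then copies of $Q_k$, and closed walks are homomorphisms from $F$. Apply Theorem \ref{ordered} with $\eps/\ell$, and delete from $H$ every edge which has an ordering deleted from some $H_i$.
\end{proof}

\begin{ex}\label{ex1}
Theorem \ref{ordered} is false for $\ell=4k-4$ and $I=\Z_\ell$. Let $G$ be the incidence graph of a projective plane, with vertex set $V$. It is $C_4$-free and regular of degree at least $\sqrt{n/2}$. Let $H_i=\{(x,y,z):xz\in E(G)\}$, which has no rectangles. In a closed walk, the entries $x_0,x_{k-1},x_{2k-2},x_{3k-3}$ form a closed walk in $G$, so they are not distinct.

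On the other hand, choose independent uniformly random directed edges $(a_j,b_j)$ of $G$, $1\leq j\leq k-1$, and write the word $a_1\ldots a_{k-1}b_1\ldots b_{k-1}$ twice. This gives a closed walk $x$ for which each $x_{e_i}$ is uniform on $H_i$. To destroy all closed walks one must therefore delete at least $|H_i|/\ell\geq n^{k-1/2}/(2\ell)$ elements from some $H_i$.
\end{ex}

\subsection{Tame functions and the Counting Lemma.}
We use $\E$ for averages over finite sets. For $f:V^k\to\R$ let $f_y(x,z)=f(x,y,z)$, and define the \emph{link cut norm}
\[\|f\|_\Box=\max_{y\in V^{k-2}}\ \max_{S,T\subs V}\ \big|\E_{x,z}\,f_y(x,z)\1_S(x)\1_T(z)\big|.\]
For a tuple $f=(f_i)_{i\in\Z_\ell}$ of such functions, let
\[\La(f)=\E_{x\in V^{\Z_\ell}}\prod_{i\in\Z_\ell}f_i(x_{e_i}).\]

\begin{defin}
Let $K\geq1$. A function $f:V^k\to[0,\infty)$ is \emph{$K$-tame} if, whenever $M$ is one of the kernels $f_y$ or its transpose, we have for all $x\in V$
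\[\E_z\,M(x,z)\leq K,\qquad \E_{x'}\big(\E_z\,M(x,z)M(x',z)\big)^2\leq K^4.\]
\end{defin}

Functions with values in $[0,K]$ are $K$-tame, and so is any non-negative function lying below a $K$-tame one. If the links of $H$ are $C_4$-free and have degrees at most $\sqrt n$, then $\sqrt n\,\1_H$ is 2-tame.

\begin{thm}[Counting Lemma]\label{counting}
Let $\ell\geq4k-3$. Suppose that for each $i\in\Z_\ell$ the function $f_i$ is $K$-tame, $g_i$ takes values in $[0,K]$, and $\|f_i-g_i\|_\Box\leq\eta$. Then
\[|\La(f)-\La(g)|\leq3\ell K^\ell\eta^{1/5}.\]
\end{thm}

Example \ref{ex1} has many four-cycles in the links of its other pairs of coordinates. Excluding these as well does not extend the range of the Counting Lemma.

\begin{thm}\label{sharp}
Let $k<\ell\leq4k-4$ and $\ell\neq3,5$. For infinitely many $n$ there are sets $H_i\subs V^k$, $i\in\Z_\ell$, with the following properties. Fixing any $k-2$ coordinates in $H_i$ leaves a $C_4$-free bipartite graph with degrees at most $\sqrt n$, and the functions $f_i=\sqrt n\,\1_{H_i}$ satisfy
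\[\|f_i-\tfrac12\|_\Box=o(1),\qquad \La(f)\geq2^{-\lfloor\ell/2\rfloor}-o(1).\]
\end{thm}

The dense model $g_i=1/2$ has $\La(g)=2^{-\ell}$. So for cycles of length $\ell>\max(k,5)$, the Counting Lemma holds if and only if $\ell\geq4k-3$. Theorem \ref{sharp} produces too many cycles rather than too few, and we do not decide whether Theorem \ref{main} itself holds for some shorter cycles, such as $C_7$ or $C_8$ when $k=3$.

\subsection{Sketch of the proof for 3-graphs.}
The quantity $\La(f)$ is the trace of a product of $\ell$ operators on $L^2(V^2)$, each a direct sum of $n$ link operators. If the links are $C_4$-free with degrees about $\sqrt n$, each factor has Schatten $4$-norm about $n^{1/4}$. However, the product of two consecutive factors has bounded Schatten $4$-norm. Four such products account for eight edges of the cycle. A ninth edge is then controlled by the operator norms of its links, and may be replaced by any function which models these links.

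One cannot ask for a stronger model. Let $\F$ be a large field of characteristic 3, let $V=\F^2$, and let $H$ consist of the triples with $(x_1+y_1+z_1)^2=x_2+y_2+z_2$. Its links are $C_4$-free. The equation has the form $a(x,y)+a(y,z)+a(z,x)=0$. Applying an additive surjection $\F\to\F_3^s$ shows that $H$ lies in a set of density $3^{-s}$ which is a union of $9^s$ sets of the form $\{(x,y)\in A,\ (y,z)\in B,\ (z,x)\in C\}$. Thus a small set supplied by the ordinary hypergraph removal lemma could contain all of $H$.

We therefore prove a dense removal lemma in which the deleted set is a bounded union of sets $\{(x,y)\in A,\ (y,z)\in B\}$, with no condition on the pair $(x,z)$. Such a set meets every link in a Cartesian product, so its sparse and dense weights are close.

\subsection{Outline of the paper.}
Section 2 contains the estimates for transfer operators, and Section 3 constructs the dense models. In Section 4 we prove the counting lemmas and the dense removal lemma. The main results are deduced in Section 5, and Theorem \ref{sharp} is proved in the appendix. The dense removal lemma uses an ultraproduct, so we obtain no explicit bound for $\de$.

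\section{Basic properties of transfer operators}

All finite sets carry the uniform probability measure. A kernel $M(x,z)$ acts by $(Mu)(x)=\E_zM(x,z)u(z)$. We write $\|\cdot\|_\op$ for the operator norm and $\|\cdot\|_{S_q}$ for the Schatten $q$-norm, that is, the $\ell^q$-norm of the singular values. In particular $\|M\|_{S_2}^2=\E_{x,z}|M(x,z)|^2$. We use H\"older's inequality for these norms freely; see \cite{Si}.

\subsection{Link norms.}
Let $M(x,z)=\sum_a\si_au_a(x)v_a(z)$ be a singular value decomposition of a real kernel, with $\si_a>0$ and with real orthonormal families $(u_a)$, $(v_a)$. For $q\geq2$ put
\[\|M\|_{(q)}^q=\max_x\sum_a\si_a^q\,u_a(x)^2.\]
Averaging over $x$ gives $\|M\|_\op\leq\|M\|_{(q)}$. By orthonormality,
\begin{equation}\label{four}
\|M\|_{(4)}^4=\max_x\ \E_{x'}\big(\E_z\,M(x,z)M(x',z)\big)^2.
\end{equation}
For $f:V^k\to\R$ let $\|f\|_{(q)}=\max_y\|f_y\|_{(q)}$ and $\|f\|_\op=\max_y\|f_y\|_\op$. A $K$-tame function satisfies $\|f\|_\op\leq\|f\|_{(4)}\leq K$.

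\begin{lemma}\label{cut}
If $f$ is $K$-tame, $g$ takes values in $[0,K]$ and $\|f-g\|_\Box\leq\eta$, then $\|f-g\|_\op\leq3K\eta^{1/5}$.
\end{lemma}

\begin{proof}
Fix $y$ and let $M=f_y-g_y$. Since $|M|\leq f_y+K$,
\[\big|\E_z\,M(x,z)M(x',z)\big|\leq\E_z\,f_y(x,z)f_y(x',z)+3K^2.\]
By \eqref{four} and Minkowski's inequality, $\|M\|_{(4)}^2\leq4K^2$. The same holds for the transpose. Let $\si>0$ be a singular value of $M$, with singular vectors $u,v$. Then $|u|$ and $|v|$ are bounded by $4K^2/\si^2$. Splitting $u$ and $v$ into positive and negative parts, and these into level sets, we get
\[\si=\E_{x,z}\,M(x,z)u(x)v(z)\leq4\eta\,(4K^2/\si^2)^2.\]
Thus $\si^5\leq64K^4\eta$.
\end{proof}

\subsection{Products of transfer operators.}
To $f:V^k\to\mathbb{C}$ we associate the operator on $L^2(V^{k-1})$ given by
\[(T_fu)(x,y)=\E_z\,f(x,y,z)\,u(y,z).\]
Up to a permutation of coordinates it is the direct sum of the operators $f_y$, so
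\begin{equation}\label{opnorm}
\|T_f\|_\op=\max_y\|f_y\|_\op.
\end{equation}
Write $m=k-1$. For $s\geq m$, the operator $T_{f_0}\cdots T_{f_{s-1}}$ has the kernel
\begin{equation}\label{kernel}
\big((x_0,\ldots,x_{m-1}),(x_s,\ldots,x_{s+m-1})\big)\ \longmapsto\ \E_{x_m,\ldots,x_{s-1}}\prod_{i=0}^{s-1}f_i(x_i,\ldots,x_{i+m}).
\end{equation}
Taking $s=\ell$ and averaging over the diagonal gives
\begin{equation}\label{trace}
\La(f)=\Tr\,(T_{f_0}\cdots T_{f_{\ell-1}}).
\end{equation}

The next lemma is the key estimate. It is an analogue of the Kato--Seiler--Simon inequality \cite[Ch.~4]{Si}, and like that inequality it is proved by interpolation.

\begin{lemma}\label{block}
For $q\geq2$ and $f_0,\ldots,f_{k-2}:V^k\to\R$,
\[\|T_{f_0}\cdots T_{f_{k-2}}\|_{S_q}\leq\prod_{i=0}^{k-2}\|f_i\|_{(q)}.\]
\end{lemma}

\begin{proof}
We may assume that $\|f_i\|_{(q)}=1$ for all $i$. For $w\in\mathbb{C}$, define $f_i^w$ by replacing each singular value $\si_a$ of each kernel $(f_i)_y$ with $\si_a^{qw/2}$. Let
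\[P(w)=T_{f_0^w}\cdots T_{f_{k-2}^w}.\]
This is an entire function, bounded on the strip $0\leq\operatorname{Re}w\leq1$, and $P(2/q)$ is the product to be estimated.

If $\operatorname{Re}w=0$, then $\|P(w)\|_\op\leq1$ by \eqref{opnorm}. If $\operatorname{Re}w=1$, then for all $x$ and $y$
\[\E_z|f_i^w(x,y,z)|^2=\sum_a\si_a^q\,u_a(x)^2\leq1.\]
When $s=m$ there is no averaging in \eqref{kernel}. Hence
\[\|P(w)\|_{S_2}^2=\E_{x_0,\ldots,x_{2m-1}}\prod_{i=0}^{m-1}|f_i^w(x_i,\ldots,x_{i+m})|^2\leq1,\]
as one sees by averaging over $x_{2m-1},x_{2m-2},\ldots,x_m$ in this order.

Let $q'$ be the exponent dual to $q$. Let $B=U|B|$ be the polar decomposition of an operator with $\|B\|_{S_{q'}}=1$. The function
\[w\longmapsto\Tr\big(P(w)\,U\,|B|^{q'(1-w/2)}\big),\]
with the power taken on the range of $|B|$, is bounded on the strip, and has modulus at most 1 on both boundary lines. By the three lines theorem $|\Tr(P(2/q)B)|\leq1$. The lemma follows by duality.
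\end{proof}

\section{Regularization of links}

We follow the treatment of graphs in \cite{CFSZ}, which combines weak regularity \cite{FK} with the deletion of dense pairs. We apply it to every link separately.

In a link, let $d(x)$ be the degree of $x$. For $x,x'$ on the same side let $d(x,x')$ be the number of common neighbours, and put
\[c(x)=\sum_{x'\neq x}d(x,x')\big(d(x,x')-1\big).\]
The sum of $c(x)$, over all links and all $x$ on a given side, is the number of rectangles. We will use that for integers $t\geq0$,
\begin{equation}\label{t}
t\leq1+t(t-1),\qquad t^2\leq1+2t(t-1).
\end{equation}

\begin{lemma}\label{clean}
Let $K\geq2$ and $0<\gamma,\de\leq1$. If $H\subs V^k$ has at most $\de n^k$ rectangles, then there is a set $H'\subs H$ with
\[|H\setminus H'|\leq(10/K+2K\de/\gamma)\,n^{k-1/2}\]
such that $d(x)\leq K\sqrt n$ and $c(x)\leq\gamma n$ on both sides of every link of $H'$. The function $\sqrt n\,\1_{H'}$ is $K$-tame.
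\end{lemma}

\begin{proof}
Let $D$ be the sum of $d(z)^2$ over all links and all $z$ on one side. It equals the sum of $d(x,x')$ over all links and all ordered pairs on the other side, so $D\leq|H|+2n^k$ by \eqref{t}. Also $|H|\leq(n^{k-1}D)^{1/2}\leq(n^{k-1}+D)/2$. Hence $D\leq5n^k$.

In every link, delete the edges at vertices of degree greater than $K\sqrt n$. This removes at most $5n^{k-1/2}/K$ elements for each side. Next delete the edges at vertices with $c(x)>\gamma n$. On each side, summed over all links, there are at most $\de n^{k-1}/\gamma$ such vertices, and each now has degree at most $K\sqrt n$. This proves the first assertion.

If $M$ is the kernel of a link of $\sqrt n\,\1_{H'}$, or its transpose, then $\E_zM(x,z)\leq K$ and $\E_zM(x,z)M(x',z)=d(x,x')$. By \eqref{t},
\[\E_{x'}\,d(x,x')^2\leq n^{-1}\big(d(x)^2+n+2c(x)\big)\leq K^2+3\leq K^4.\qedhere\]
\end{proof}

\begin{lemma}[Regularity Lemma for links]\label{reg}
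For $K\geq2$ and $\eta>0$ there exist $\de>0$ and $n_0$ such that the following holds for $n\geq n_0$. If $H\subs V^k$ has at most $\de n^k$ rectangles, then there are $\tilde H\subs H$ and $g:V^k\to[0,K]$ such that
\begin{enumerate}
\item $|H\setminus\tilde H|\leq13\,n^{k-1/2}/K$;
\item $f=\sqrt n\,\1_{\tilde H}$ is $K$-tame;
\item $\|f-g\|_\Box\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=2^{\lceil2/\eta^2\rceil+1}$, $\gamma=1/(2R)$ and $\de=\gamma/(2K^2)$, and assume that $K/\sqrt n\leq\gamma$. Let $H'$ be given by Lemma \ref{clean}, so that $|H\setminus H'|\leq11n^{k-1/2}/K$.

Fix $y$, and let $M$ be the kernel of $\sqrt n\,\1_{H'}$ at $y$. For partitions $\PP,\QQ$ of $V$, let $M_{\PP,\QQ}$ be obtained by averaging $M$ over the cells $A\times B$ with $A\in\PP$ and $B\in\QQ$. If $|\PP|\leq R$, then Jensen's inequality and \eqref{t} give
\begin{equation}\label{energy}
\|M_{\PP,\QQ}\|_{L^2}^2\leq\sum_{A\in\PP}\frac1{n|A|}\sum_{x,x'\in A}d(x,x')\leq\sum_{A\in\PP}\Big(\frac K{\sqrt n}+\frac{|A|}n+\gamma\Big)\leq2.
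\end{equation}

Start with the trivial partitions. Given $S,T\subs V$, let $\PP'$ and $\QQ'$ be obtained by splitting the parts of $\PP$ along $S$ and the parts of $\QQ$ along $T$. If some choice of $S,T$ gives $\|M_{\PP',\QQ'}-M_{\PP,\QQ}\|_{L^2}>\eta$, pass to $\PP',\QQ'$. By Pythagoras' theorem this raises $\|M_{\PP,\QQ}\|_{L^2}^2$ by more than $\eta^2$. By \eqref{energy} the process stops after fewer than $2/\eta^2$ steps.

For the final partitions let $Z=\{M_{\PP,\QQ}\leq K\}$, which is a union of cells, and put
\[f_y=M\1_Z,\qquad g_y=M_{\PP,\QQ}\1_Z.\]
Doing this for every $y$ defines $\tilde H$ and $g$. By \eqref{energy},
\[\E\,M\1_{Z^c}=\E\,M_{\PP,\QQ}\1_{Z^c}\leq2/K,\]
which gives (1). Property (2) holds because $f\leq\sqrt n\,\1_{H'}$. Finally, for any $S,T$ the set $Z\cap(S\times T)$ is a union of cells of $\PP',\QQ'$. Therefore
\[\big|\E\,(f_y-g_y)\1_{S\times T}\big|=\big|\E\,(M_{\PP',\QQ'}-M_{\PP,\QQ})\1_Z\1_{S\times T}\big|\leq\eta.\qedhere\]
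\end{proof}

\section{Counting and the dense Removal Lemma}

\subsection{The counting lemmas.}
We first prove a version for every Schatten exponent.

\begin{prop}\label{general}
Let $q\geq2$ be an integer and let $\ell\geq q(k-1)+1$. If $\|f_i\|_{(q)}\leq K$ and $\|g_i\|_{(q)}\leq K$ for all $i\in\Z_\ell$, then
\[|\La(f)-\La(g)|\leq K^{\ell-1}\sum_{i\in\Z_\ell}\|f_i-g_i\|_\op.\]
\end{prop}

\begin{proof}
In \eqref{trace}, replace the $f_i$ by the $g_i$ one at a time. By cyclicity of the trace, the $i$-th replacement changes the value by $\Tr(T_{f_i-g_i}\Pi)$, where $\Pi$ is a product of $\ell-1$ operators of the form $T_{f_j}$ or $T_{g_j}$. Group the first $q(k-1)$ of them into $q$ consecutive blocks of length $k-1$. By Lemma \ref{block}, each block has $S_q$-norm at most $K^{k-1}$. Each remaining factor has operator norm at most $K$. H\"older's inequality gives $\|\Pi\|_{S_1}\leq K^{\ell-1}$, and the claim follows from \eqref{opnorm}.
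\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
Combine Proposition \ref{general} for $q=4$ with Lemma \ref{cut}.
\end{proof}

For the second case of Theorem \ref{gaps} we use the following variant.

\begin{lemma}\label{minus}
Let $k=3$ and $\ell\geq7$, and let $\Phi$ be a symmetric $K$-tame function on $V^3$. Suppose that $0\leq f_i\leq\Phi$, $0\leq g_i\leq K$ and $\|f_i-g_i\|_\Box\leq\eta$ for $1\leq i\leq\ell-1$, and that $f_0(x,y,z)=g_0(x,y,z)=\phi(x)$ with $0\leq\phi\leq1$. Then $|\La(f)-\La(g)|\leq3\ell K^\ell\eta^{1/5}$.
\end{lemma}

\begin{proof}
Write $T_{f_0}=JJ'$, where $(J'u)(y)=\E_zu(y,z)$ and $(Jw)(x,y)=\phi(x)w(y)$. Both operators have norm at most 1. For any choice of $h_i\in\{f_i,g_i\}$,
\[\La(h)=\Tr\,(J'T_{h_1}\cdots T_{h_{\ell-1}}J).\]
The operator $A=J'T_{h_1}T_{h_2}$ has the kernel
\[\big(x_1,(x_3,x_4)\big)\longmapsto\E_{x_2}\,h_1(x_1,x_2,x_3)h_2(x_2,x_3,x_4).\]
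If $h_1=g_1$ or $h_2=g_2$, this is at most $K^2$. Otherwise it is at most $\E_{x_2}\Phi(x_1,x_3,x_2)\Phi(x_4,x_3,x_2)$, whose mean square is at most $K^4$. Thus $\|A\|_{S_2}\leq K^2$. In the same way $B=T_{h_{\ell-2}}T_{h_{\ell-1}}J$ satisfies $\|B\|_{S_2}\leq K^2$. By \eqref{kernel}, so does $C=T_{g_3}T_{g_4}$.

Replace $f_i$ by $g_i$ first for $3\leq i\leq\ell-3$, then for $i=1,2$, and finally for $i=\ell-2,\ell-1$. In these three stages, estimate in $S_2$ the factors $A,B$, then $C,B$, and then $A,C$. This is possible since $\ell-3\geq4$. Estimate all other factors in operator norm. Each replacement changes the trace by at most $K^{\ell-2}\|f_i-g_i\|_\op$, and Lemma \ref{cut} completes the proof.
\end{proof}

\subsection{The dense Removal Lemma.}
Call a subset of $V^k$ a \emph{link product} if it has the form
\[\{(x,y,z):\ (x,y)\in A,\ (y,z)\in B\},\qquad A,B\subs V^{k-1}.\]

\begin{thm}\label{dense}
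Let $k\geq2$, $\ell\geq2k-1$, $\emptyset\neq I\subs\Z_\ell$ and $\eps>0$. There exist $\de>0$ and $R$ with the following property. If $V$ is a finite set and the functions $g_i:V^k\to[0,1]$ satisfy $\E_x\prod_{i\in I}g_i(x_{e_i})\leq\de$, then there are sets $E_i\subs V^k$, $i\in I$, such that
\begin{enumerate}
\item the system $(E_i)_{i\in I}$ has no closed walk;
\item $\E\,g_i\1_{E_i^c}\leq\eps$ for each $i$;
\item each $E_i^c$ is a disjoint union of at most $R$ link products.
\end{enumerate}
\end{thm}

The form of the removal lemma in \cite{T1} gives sets built from all the faces of $e_i$, whereas (3) permits only two of them. We adapt Tao's infinitary argument \cite{T2} (see also \cite{Au}), working in an ultraproduct as in \cite{ES}.

Let $V$ be an ultraproduct of finite sets, and let $\mu$ be the Loeb probability measure on $X=V^{\Z_\ell}$. We use Fubini's theorem for Loeb measures \cite{ES}: the integral of a bounded measurable function may be computed by integrating over any set of coordinates first, and then over the rest.

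A \emph{window} is an interval of $\Z_\ell$ of length between 1 and $k$. Since $\ell\geq2k-1$, the intersection of two windows is empty or a window. Let $\A_W$ be the algebra of internal subsets of $X$ which depend only on the coordinates in $W$. For a window $U$ and $j\geq0$, let $\A_U^j$ be the algebra generated by the $\A_W$, where $W\subs U$ is a window with $|W|\leq j$. Let $\B_U^j$ be the $\si$-algebra generated by $\A_U^j$.

\begin{lemma}\label{indep}
Let $U$ be a window, let $1\leq j\leq|U|$, and let $\D$ be a $\si$-algebra with $\B_U^{j-1}\subs\D\subs\B_U^{|U|}$. Let $\D'$ be generated by $\D$ and by all $\A_W$ with $|W|\leq j$ and $W\not\subs U$. Then $\E(\phi\,|\,\D')=\E(\phi\,|\,\D)$ for every bounded $\B_U^{|U|}$-measurable function $\phi$.
\end{lemma}

\begin{proof}
It suffices to show that $\phi-\E(\phi\,|\,\D)$ is orthogonal to every product $\1_D\prod_W\1_{A_W}$, where $D\in\D$, $A_W\in\A_W$, and $W$ ranges over the windows in the statement. Fix the coordinates outside $U$. Each $A_W$ becomes an internal set depending only on $W\cap U$, which is empty or a window of length at most $j-1$. The product therefore becomes $\D$-measurable, and the integral over the coordinates in $U$ vanishes. Now apply Fubini's theorem.
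\end{proof}

\begin{lemma}\label{uip}
Let $0\leq j\leq k-1$, and let $G_i\in\B_{e_i}^j$, $i\in I$, satisfy $\mu(\bigcap_iG_i)=0$. Then for every $\eps>0$ there are sets $F_i\in\A_{e_i}^j$ with $\bigcap_iF_i=\emptyset$ and $\mu(G_i\setminus F_i)\leq\eps$.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, each $G_i$ is $\emptyset$ or $X$, and we take $F_i=G_i$. Let $j\geq1$, and let $\WW$ be the set of windows of length $j$ contained in some $e_i$, $i\in I$.

Each $G_i$ can be approximated in measure by sets in $\A_{e_i}^j$. So we can choose finite partitions $\PP_W\subs\A_W$ of $X$, for $W\in\WW$, such that the $\si$-algebras
\[\D_i=\B_{e_i}^{j-1}\vee\bigvee_{W\in\WW,\ W\subs e_i}\PP_W\]
satisfy $\|\1_{G_i}-\E(\1_{G_i}|\D_i)\|_{L^1}\leq\eps/(2\ell)$. Put
\[G_i'=\{\E(\1_{G_i}|\D_i)>1-1/\ell\}.\]
Then $\mu(G_i\setminus G_i')\leq\eps/2$. Let $\D=\bigvee_i\D_i$. Lemma \ref{indep}, with $U=e_i$, gives $\E(\1_{G_i}|\D)=\E(\1_{G_i}|\D_i)$. By the union bound, $\bigcap_iG_i$ has positive conditional probability given $\D$ almost everywhere on the $\D$-measurable set $\bigcap_iG_i'$. Hence
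\begin{equation}\label{null}
\mu\Big(\bigcap_{i\in I}G_i'\Big)=0.
\end{equation}

Let $P=(P_W)_{W\in\WW}$ be a choice of one part from each $\PP_W$, and let $t$ be the number of such choices. Put $P_i=\bigcap_{W\subs e_i}P_W$. There is a set $C_{i,P}\in\B_{e_i}^{j-1}$ with $G_i'\cap P_i=C_{i,P}\cap P_i$. By \eqref{null},
\[\int\prod_{W\in\WW}\1_{P_W}\prod_{i\in I}\1_{C_{i,P}}\,d\mu=0.\]
Lemma \ref{indep}, with $U=W$, allows us to replace the factors $\1_{P_W}$ one at a time by $\psi_W=\E(\1_{P_W}|\B_W^{j-1})$. It follows that the sets
\[C_{i,P}^*=C_{i,P}\cap\bigcap_{W\subs e_i}\{\psi_W>0\}\ \in\ \B_{e_i}^{j-1},\qquad i\in I,\]
have a null intersection. Since $\psi_W>0$ almost everywhere on $P_W$, we also have $G_i'\cap P_i\subs C_{i,P}^*$ up to a null set.

By induction there are $F_{i,P}\in\A_{e_i}^{j-1}$ with $\bigcap_iF_{i,P}=\emptyset$ and $\mu(C_{i,P}^*\setminus F_{i,P})\leq\eps/(2t)$. Define
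\[F_i=\bigcap_P\big(F_{i,P}\cup(X\setminus P_i)\big)\ \in\ \A_{e_i}^j.\]
Then $\mu(G_i'\setminus F_i)\leq\eps/2$. If a point belonged to every $F_i$, and $P$ were the choice of parts containing it, then it would belong to every $F_{i,P}$. Thus $\bigcap_iF_i=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Suppose that the theorem fails for some $\eps$. For each $N$ take a counterexample $V_N$, $(g_{i,N})$ with $\de=1/N$ and $R=N$. Form the ultraproduct along a non-principal ultrafilter. Let $g_i:X\to[0,1]$ be the standard part of the internal function given by $g_{i,N}(x_{e_i})$. Then $\int\prod_ig_i\,d\mu=0$.

By Lemma \ref{indep}, with $U=e_i$ and $j=k$, we may replace the $g_i$ one at a time by $\E(g_i|\B_{e_i}^{k-1})$. So the sets $G_i=\{\E(g_i|\B_{e_i}^{k-1})>0\}$ have a null intersection. Moreover $g_i=0$ almost everywhere outside $G_i$. Lemma \ref{uip} gives $F_i\in\A_{e_i}^{k-1}$ with empty intersection and $\int g_i\1_{F_i^c}\,d\mu\leq\eps/2$.

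The algebra $\A_{e_i}^{k-1}$ is generated by the two windows of length $k-1$ in $e_i$. Hence $F_i^c$ is a finite disjoint union of internal link products. By \L o\'s's theorem, for a set of $N$ in the ultrafilter, the corresponding subsets of $V_N^k$ satisfy (1)--(3) with $R$ independent of $N$. For large $N$ this is a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{ordered}]
Assume $\eps\leq1$ and put $K=39/\eps$. Let $\de_1$ and $R$ be given by Theorem \ref{dense} for $\eps/(3K)$. Choose $\eta>0$ with
\[R\eta\leq\eps/3,\qquad3\ell^{\ell+1}K^\ell\eta^{1/5}\leq\de_1/3.\]
Take $\de$ small and $n$ large enough that Lemma \ref{reg} applies with $K$ and $\eta$, that $\ell^\ell\de\leq\de_1/3$, and that $\ell^2K^\ell/n\leq\de_1/3$. For $i\in I$ let $\tilde H_i$, $f_i$, $g_i$ be given by Lemma \ref{reg}. For $i\notin I$ put $f_i=g_i=1$.

We first show that $\La(g)\leq\de_1$. Let $\chi:V\to\Z_\ell$ be a uniformly random colouring, and put
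\[f_i^\chi(x,y,z)=\1_{\chi(x)=i}\,f_i(x,y,z),\qquad g_i^\chi(x,y,z)=\1_{\chi(x)=i}\,g_i(x,y,z).\]
These functions satisfy the hypotheses of Theorem \ref{counting}. Only closed walks with distinct entries contribute to $\La(f^\chi)$, so $\La(f^\chi)\leq\de$. Thus for every $\chi$,
\begin{equation}\label{use}
\La(g^\chi)\leq\de+3\ell K^\ell\eta^{1/5}.
\end{equation}
A tuple with distinct entries has $\chi(x_i)=i$ for all $i$ with probability $\ell^{-\ell}$. The proportion of tuples with a repeated entry is at most $\ell^2/n$. Therefore
\[\E_\chi\,\La(g^\chi)\geq\ell^{-\ell}\big(\La(g)-\ell^2K^\ell/n\big).\]
Together with \eqref{use}, this gives $\La(g)\leq\de_1$.

Apply Theorem \ref{dense} to the functions $g_i/K$, $i\in I$. We obtain a system $(E_i)$ with no closed walk and with $\E\,g_i\1_{E_i^c}\leq\eps/3$. For each fixed $y$, a link product is a set of the form $S\times T$. Hence
\[\E\,f_i\1_{E_i^c}\leq\E\,g_i\1_{E_i^c}+R\eta\leq2\eps/3,\]
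that is, $|\tilde H_i\setminus E_i|\leq\frac23\eps n^{k-1/2}$. Also $|H_i\setminus\tilde H_i|\leq\frac13\eps n^{k-1/2}$. The sets $\tilde H_i\cap E_i$ have the required properties.
\end{proof}

As shown in Section 1.3, this proves Theorem \ref{main} and the first case of Theorem \ref{gaps}.

\begin{proof}[Proof of Theorem \ref{gaps}(2)]
We may assume that $I=\Z_\ell\setminus\{0\}$ and $\eps\leq1$. Put $\eps'=\eps/(2\ell)$ and $K=39/\eps'$. Apply Lemma \ref{reg}, with this $K$ and $\eta=1$, to the set of orderings of the edges of $H$. Delete every edge which has an ordering outside $\tilde H$. This removes at most $\eps n^{5/2}/2$ edges. If $H^\circ$ is the set of orderings of the remaining edges, then $\Phi=\sqrt n\,\1_{H^\circ}$ is symmetric and $K$-tame.

Now run the proof of Theorem \ref{ordered} with $\eps'$ and with $H_i=H^\circ$ for $i\in I$. Theorem \ref{dense} applies since $\ell\geq5$. The only other use of the bound on $\ell$ was to obtain \eqref{use}. That inequality now follows from Lemma \ref{minus}, because $f_i^\chi\leq\Phi$ for $i\in I$ and $f_0^\chi=g_0^\chi=\1_{\chi(x)=0}$. Finally, delete every edge which has an ordering deleted from some $H_i$. This removes at most $\ell\eps'n^{5/2}=\eps n^{5/2}/2$ further edges, and leaves no homomorphism from $F$.
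\end{proof}

\appendix
\section{Optimality of the Counting Lemma}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $p>\ell$ be a large prime, $V=\F_p^2$ and $n=p^2$. Put $h=\lfloor\ell/2\rfloor$ and $r=\lceil\ell/4\rceil$. Our assumptions on $\ell$ give $\min(k,h)\geq r+1$.

We first construct linear forms with $r$ relations among them. Let $\tau_i=\tau_{i+h}=i$ for $0\leq i<h$, and let $\tau_{2h}=h$ if $\ell$ is odd. Any $h$ cyclically consecutive terms $\tau_i$ are distinct. Put
\[c_i=(1,\tau_i,\ldots,\tau_i^{r-1})\in\F_p^r.\]
Fix $v\in\Z_\ell$. The $k$ indices $i$ with $v\in e_i$ are consecutive, so they give at least $r+1$ distinct values $\tau_i$. By the Vandermonde determinant, each of the corresponding $k$ vectors $c_i$ lies in the span of the others. A vector space over $\F_p$ is not a union of $k<p$ proper subspaces. Hence there are scalars $\gamma_{i,v}$, all non-zero, with $\sum_{i:\,v\in e_i}\gamma_{i,v}c_i=0$. For $x\in V^{\Z_\ell}$ define
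\[L_i(x)=\sum_{v\in e_i}\gamma_{i,v}x_v.\]
Then $\sum_ic_i\otimes L_i=0$ identically.

Consider the forms $L_i+L_{i+h}$ for $0\leq i<h$, together with $L_{2h}$ if $\ell$ is odd. There are $\ell-h$ of them. They satisfy $r$ independent linear relations, because $c_{i+h}=c_i$ and $c_0,\ldots,c_{h-1}$ span $\F_p^r$. Their common zero set $Y\subs V^{\Z_\ell}$ therefore has size at least $n^{h+r}$.

Let $S=\{(t,t^2):t\text{ is a non-zero square in }\F_p\}$, and write $|S|=\beta\sqrt n$, so that $\beta=\frac12-o(1)$. The non-zero differences of elements of $S$ are distinct. For $0\leq i<h$ choose $a_i\in V$, and put $S_i=S+a_i$ and $S_{i+h}=-S_i$. If $\ell$ is odd, let $S_{2h}$ be a translate of $S$ containing $0$. Define
\[H_i=\{x_{e_i}:L_i(x)\in S_i\}.\]

All coefficients of $L_i$ are non-zero. So fixing any $k-2$ coordinates in $H_i$ leaves, after an affine relabelling of each side, the bipartite graph $\{(x,z):x+z\in S\}$. This graph is $C_4$-free and regular of degree $|S|\leq\sqrt n$. Weil's bound \cite{We} states that an exponential sum over $\F_p$ with a polynomial phase of degree $1\leq d<p$ has modulus at most $(d-1)\sqrt p$. Applied to the phases $au^2+bu^4$, it shows that the sum of any non-trivial character of $V$ over $S$ is $O(\sqrt p)$. Consequently
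\[\|f_i-\tfrac12\|_\Box\leq\|f_i-\tfrac12\|_\op=O(p^{-1/2}).\]

A point $x\in Y$ is a closed walk as soon as $L_i(x)\in S_i$ for $0\leq i<h$. For independent uniformly random $a_i$ this has probability $(|S|/n)^h$. Hence for some choice of the $a_i$,
\[\La(f)\geq n^{-\ell/2}\,n^{h+r}\,(\beta n^{-1/2})^h=\beta^h\,n^{\,r-(\ell-h)/2}\geq\beta^h,\]
since $r=\lceil(\ell-h)/2\rceil$. This proves the theorem.
\end{proof}

\end{document}
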